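\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sone}{\mathcal S^1}
\newcommand{\Stwo}{\mathcal S^2}
\newcommand{\Sw}{\mathcal S^{1,\infty}}
\newcommand{\Wa}{W_{\mathrm{amp}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}

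\begin{document}

\title[A short proof of the weak $(1,1)$ HMS theorem]{A short proof of the weak $(1,1)$ H\"ormander--Mikhlin--Schur theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian proved that H\"ormander--Mikhlin--Schur multipliers on $\RR^n$ map $\mathcal S^1$ to $\mathcal S^{1,\infty}$. We give a short, self-contained proof with the same hypotheses, the same dependence on the symbol and the same uniformity under amplification. The input operator is decomposed once, by Cuculescu's projections on the standard dyadic grid. One Taylor polynomial for each stopping cube then accounts for a finite-rank part of the output, and a geometric series bounds the rest in Hilbert--Schmidt norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
The singular values of a compact operator $X$ are $s_1(X)\ge s_2(X)\ge\cdots$, and $N(t;X)$ counts those exceeding $t>0$. The trace, Hilbert--Schmidt and operator norms are $\norm\cdot_1$, $\norm\cdot_2$ and $\norm\cdot_\infty$. The first two define the classes $\Sone$ and $\Stwo$, and the weak trace class $\Sw$ is defined by
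\[
 \norm X_{1,\infty}=\sup_{k\ge1}k\,s_k(X)=\sup_{t>0}tN(t;X).
\]
We need two textbook facts \cite[Chapter II]{GK69}. For compact $X,X_k$ and finite-rank $\Phi$,
\begin{align}
 N(t;X)&\le\rank(\Phi)+t^{-2}\norm{X-\Phi}_2^2,\label{eq:count}\\
 N(t_1+\cdots+t_r;X_1+\cdots+X_r)&\le N(t_1;X_1)+\cdots+N(t_r;X_r).\label{eq:sum}
\end{align}

A Hilbert--Schmidt operator $X$ on $L_2(\RR^n;\C^d)$ has a matrix-valued kernel $k_X$, and $\norm X_2^2=\iint\norm{k_X(x,y)}_2^2\,dx\,dy$. For a bounded measurable scalar function $M$, the operator $S_M(X)$ has kernel $Mk_X$. Our notation $S_M$ thus covers every amplification $S_M\otimes\mathrm{id}_{M_d}$. Multiplication by the indicator of $E\subset\RR^n$ is denoted by $P_E$. All projections are orthogonal projections.

For a finite or countable matrix $m=(m_{ij})$, let $W(m)$ be the supremum of $\norm{(m_{ij}X_{ij})}_{1,\infty}$ over finitely supported matrices with $\norm X_1\le1$. The $d$-th amplification of $m$ repeats each row and each column $d$ times, and $\Wa(m)$ is the supremum of $W$ over all amplifications.

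\subsection{Background and main results}
The H\"ormander--Mikhlin--Schur (HMS) theorem of Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate \cite{CGPT23} bounds Schur multipliers on the Schatten $p$-classes, $1<p<\infty$. Weak $(1,1)$ bounds were known for special symbols, including divided differences of Lipschitz functions \cite{CPSZ19} and radial Herz--Schur symbols \cite[Theorem C]{CCP22}. The general endpoint was posed in \cite[Remark 1.3]{Par26} and proved by Tian \cite{Tia26}. We know of no other proof. Mei \cite{Mei26} has since given a direct proof of the one-dimensional BMO estimate.

Tian decomposes the symbol. He distributes it over $2^n$ adjacent dyadic grids by a smooth partition of unity and expands each piece in a series of piecewise polynomial interpolants. Each term is treated by a weak-type theorem for binary trees, and the resulting quasi-norms are summed.

We decompose the operator, and none of these steps is needed. The reason is the local estimate \eqref{eq:local} below. It controls the bad part on every neighborhood of a stopping cube, whether or not that neighborhood is aligned with the grid. Near the cube it suffices that the symbol is bounded. Far from the cube the local norm grows like $R^{n/2}$, while the Taylor remainder of the symbol decays like $R^{-s}$.

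Several ingredients are borrowed. Cuculescu's projections \cite{Cuc71} for a block-diagonal filtration, and the fact that polynomial symbols raise rank by a bounded factor, are used for this problem in \cite{Tia26}. The form of the bad part, and its estimation by the Cauchy--Schwarz inequality on dyadic shells, follow the Calder\'on--Zygmund theory of Cadilhac, Conde-Alonso and Parcet \cite{CCP22} for matrix-valued functions. Approximation by finite-rank operators in Hilbert--Schmidt norm appears in the rank-one theorem of Nazarov and Peller \cite{NP09}, and polynomial approximation of kernels goes back to Birman and Solomyak \cite{BS77}.

\subsection{The HMS endpoint}
Fix integers $n\ge1$ and $s>n/2$. For $M\in C^s(\RR^{2n}\setminus\{x=y\})$, extended by zero on the diagonal, set $K_0=\sup|M|$ and
\[
 H=H_{n,s}(M)=K_0+\sum_{1\le|\alpha|\le s}\sup_{x\ne y}|x-y|^{|\alpha|}
 \bigl(|\partial_x^\alpha M(x,y)|+|\partial_y^\alpha M(x,y)|\bigr).
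\]
Let $D=\binom{n+s-1}{n}$ be the number of multi-indices with $|\alpha|<s$, and let $C_{n,s}=204\sqrt{10^nD}$. The next two statements are \cite[Corollary 1.6 and Theorem 1.5]{Tia26}, with explicit constants. We deduce the discrete one from the continuous one.

\begin{theorem}\label{thm:main}
If $H<\infty$, then for every $d\ge1$ and every $X\in\Sone(L_2(\RR^n;\C^d))$,
\[
 \norm{S_M(X)}_{1,\infty}\le C_{n,s}K_0^{\,1-n/(2s)}H^{\,n/(2s)}\norm X_1.
\]
\end{theorem}

\begin{corollary}\label{cor:lists}
If $H<\infty$, then for any two finite lists $(x_i)$, $(y_j)$ of points of $\RR^n$, not necessarily distinct,
\[
 \Wa\bigl((M(x_i,y_j))_{i,j}\bigr)\le2C_{n,s}K_0^{\,1-n/(2s)}H^{\,n/(2s)}.
\]
\end{corollary}

\subsection{Approximation of weighted columns}
The paper \cite{Tia26} also contains a characterization of weak $(1,1)$ multipliers, unrelated to the endpoint proof. As a complement, we shorten its harder direction.

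Let $m$ be a symbol on a countable index set, and let $F,G$ be finite nonempty sets of indices. For a matrix $c$ on $F\times G$, let $\gamma_2(c)$ be the infimum of $\max_i\norm{u_i}\max_j\norm{v_j}$ over Hilbert-space factorizations $c_{ij}=\ip{u_i}{v_j}$. Given $c$ with $\gamma_2(c)\le1$ and a nonnegative unit vector $a\in\ell^2(F)$, form the columns $z_j=(a_im_{ij}c_{ij})_{i\in F}$, $j\in G$. Put
\[
 \fD(m)=\sup_{F,G,c,a}\ \sup_{k\ge0}\ \sqrt{k+1}\min_{\dim E\le k}\ \max_{j\in G}\dist(z_j,E),
\]
where $E$ runs over subspaces of $\ell^2(F)$.

\begin{theorem}\label{thm:char}
Every symbol $m$, and hence each of its amplifications, satisfies
\[
 \tfrac12W(m)\le\fD(m)\le\sqrt\pi\,W(m).
\]
\end{theorem}

This is the comparison in \cite[Theorem 1.2]{Tia26}, with $\sqrt\pi$ in place of the upper constant $2$.

\medskip
\paragraph{\bf Organization of the paper.}
The decomposition is built in Section~\ref{sec:CZ}. Section~\ref{sec:endpoint} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:lists} from it. Section~\ref{sec:char}, which is independent of both, proves Theorem~\ref{thm:char}.

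\section{The decomposition of a positive operator}\label{sec:CZ}

Let $\cD_j=\{2^j(\nu+[0,1)^n):\nu\in\Z^n\}$, $j\in\Z$. For a dyadic cube $Q$ with side $\ell(Q)$ and center $c_Q$, write
\[
 \rho_Q(y)=\frac{\dist(y,Q)}{\ell(Q)}\qquad(y\in\RR^n).
\]

\begin{lemma}\label{lem:CZ}
Let $X\ge0$ be an operator on $L_2(\RR^n;\C^d)$ with $\Tr(X)=1$, and let $\lambda>0$. There are a finite family $\cQ$ of dyadic cubes, mutually orthogonal projections $p_Q\le P_Q$, and a decomposition
\[
 X=g+b+b^*,\qquad b=\sum_{Q\in\cQ}b_Q,\qquad b_Q=p_Qb_Q,
\]
such that
\begin{gather}
 \sum_{Q\in\cQ}\rank(p_Q)\le\frac1\lambda,\qquad\norm g_2^2\le2^n\lambda,\label{eq:global}\\
 \sum_{Q\in\cQ}\norm{b_QP_{\{\rho_Q<R\}}}_2^2\le(10R)^n\lambda\qquad(R\ge1).\label{eq:local}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The projections.} The finite measure $E\mapsto\Tr(P_EX)$ is absolutely continuous. Hence there is $j_0\in\Z$ with $\norm{P_QXP_Q}_\infty\le\Tr(P_QX)\le\lambda$ for all $Q\in\cD_{j_0}$. Put $q_{j_0}=I$ and, for $j>j_0$,
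\[
 p_Q=\one_{(\lambda,\infty)}(P_Qq_{j-1}Xq_{j-1}P_Q)\quad(Q\in\cD_j),\qquad
 q_j=q_{j-1}-\sum_{Q\in\cD_j}p_Q.
\]
By induction, $q_j$ is a projection commuting with $P_Q$ for every $Q\in\cD_j$. Indeed, if this holds for $j-1$, then $q_{j-1}P_Q$ is a projection dominating $p_Q$, and $q_jP_Q=q_{j-1}P_Q-p_Q=P_Qq_j$. It follows that the $p_Q$ are mutually orthogonal. The choice of $p_Q$ gives
\[
 p_QXp_Q\ge\lambda p_Q,\qquad
 \norm{X^{1/2}q_jP_Q}_\infty^2=\norm{P_Qq_jXq_jP_Q}_\infty\le\lambda\qquad(Q\in\cD_j),
\]
and the second inequality also holds for $j=j_0$. The first one yields
\begin{equation}\label{eq:budget}
 \lambda\sum_Q\rank(p_Q)\le\sum_Q\norm{p_QX^{1/2}}_2^2\le1.
\end{equation}
So $\cQ=\{Q:p_Q\ne0\}$ is finite, and $q_j$ equals a fixed projection $q$ for large $j$. The second one reads $X^{1/2}q_jP_Qq_jX^{1/2}\le\lambda I$. Adding it over cubes, we find that for $j\ge j_0$,
\begin{equation}\label{eq:cover}
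 \norm{X^{1/2}q_jP_E}_\infty^2\le r\lambda
 \quad\text{if $E$ is covered by $r$ cubes of $\cD_j$.}
\end{equation}

\emph{The decomposition.} Set
\[
 g=qXq,\qquad b_Q=\tfrac12p_QX(q_{j-1}+q_j)\quad(Q\in\cQ\cap\cD_j).
\]
Since $\sum_{Q\in\cQ\cap\cD_j}(b_Q+b_Q^*)=q_{j-1}Xq_{j-1}-q_jXq_j$, summing over $j$ gives $X=g+b+b^*$.

Take $E=[-2^j,2^j)^n$ in \eqref{eq:cover} and let $j\to\infty$. This gives $\norm{X^{1/2}q}_\infty^2\le2^n\lambda$, so $\norm g_2^2\le\norm{qX^{1/2}}_2^2\norm{X^{1/2}q}_\infty^2\le2^n\lambda$.

Finally, let $Q\in\cQ\cap\cD_j$ and $R\ge1$. The set $E=\{\rho_Q<R\}$ is covered by $(2\lceil R\rceil+1)^n\le(5R)^n$ cubes of $\cD_j$, hence by at most $(10R)^n$ cubes of $\cD_{j-1}$. Applying \eqref{eq:cover} at both levels, we get
\[
 \norm{b_QP_E}_2^2\le\norm{p_QX^{1/2}}_2^2\,(10R)^n\lambda.
\]
Now \eqref{eq:local} follows from \eqref{eq:budget}.
\end{proof}

\section{Taylor approximation and the endpoint estimate}\label{sec:endpoint}

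We may assume $K_0>0$, since otherwise $M=0$. Put
\[
 L=(H/K_0)^{1/s}\ge1,\qquad A=K_0L^{n/2}=K_0^{\,1-n/(2s)}H^{\,n/(2s)}.
\]

\subsection{The bad part}

\begin{proposition}\label{prop:bad}
For $b$ as in Lemma~\ref{lem:CZ}, there is an operator $\Phi$ with
\[
 \rank(\Phi)\le D/\lambda,\qquad\norm{S_M(b)-\Phi}_2\le4\cdot10^{n/2}A\sqrt\lambda.
\]
\end{proposition}

\begin{proof}
For $Q\in\cQ$, define
\[
 T_Q(x,y)=\one_Q(x)\,\one_{\{\rho_Q\ge L\}}(y)
 \sum_{|\alpha|<s}\frac{(x-c_Q)^\alpha}{\alpha!}\,\partial_x^\alpha M(c_Q,y),
 \qquad \Phi=\sum_{Q\in\cQ}S_{T_Q}(b_Q).
\]
The symbol $T_Q$ is a sum of $D$ products $u(x)v(y)$ of bounded functions. Each product sends $b_Q$ to $ub_Qv$, whose rank is at most $\rank(p_Q)$. Thus $\rank(\Phi)\le D/\lambda$ by \eqref{eq:global}.

Split $\RR^n$ into the sets
\[
 E_{Q,0}=\{\rho_Q<L\},\qquad E_{Q,k}=\{2^{k-1}L\le\rho_Q<2^kL\}\quad(k\ge1),
\]
and put $b_{Q,k}=b_QP_{E_{Q,k}}$. The kernel of $b_{Q,k}$ vanishes outside $Q\times E_{Q,k}$, and
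\[
 S_M(b)-\Phi=\sum_{k\ge0}Y_k,\qquad Y_k=\sum_{Q\in\cQ}S_{M-T_Q}(b_{Q,k}),
\]
with convergence in $\Stwo$. We claim that
\begin{equation}\label{eq:claim}
 \norm{Y_k}_2^2\le(2^{-ks}K_0)^2\sum_{Q\in\cQ}\norm{b_{Q,k}}_2^2\qquad(k\ge0).
\end{equation}

Let $k=0$. Since $T_Q$ vanishes on $Q\times E_{Q,0}$, we have $Y_0=S_M(\sum_Qb_{Q,0})$. The operators $b_{Q,0}=p_Qb_{Q,0}$ have orthogonal ranges and $|M|\le K_0$, so \eqref{eq:claim} holds.

Let $k\ge1$. The rectangles $Q\times E_{Q,k}$, $Q\in\cQ$, are pairwise disjoint. This is clear for disjoint cubes. If $Q\subsetneq Q'$, then $\rho_Q\ge2\rho_{Q'}$, so $E_{Q,k}\cap E_{Q',k}=\varnothing$. On $Q\times E_{Q,k}$, Taylor's formula in $x$ gives
\[
 |M(x,y)-T_Q(x,y)|
 \le\Bigl(\frac{\ell(Q)}2\Bigr)^s\sum_{|\alpha|=s}\sup_{z\in Q}|\partial_x^\alpha M(z,y)|
 \le\frac H{(2\rho_Q(y))^s}\le2^{-ks}K_0.
\]
Integrating the squared kernels over these disjoint rectangles proves \eqref{eq:claim}.

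By \eqref{eq:claim} and \eqref{eq:local} with $R=2^kL$,
\[
 \norm{Y_k}_2\le2^{-ks}K_0(10\cdot2^kL)^{n/2}\sqrt\lambda
 =2^{-k(s-n/2)}\,10^{n/2}A\sqrt\lambda.
\]
As $s-n/2\ge1/2$ and $\sum_{k\ge0}2^{-k/2}<4$, the proposition follows.
\end{proof}

\subsection{The weak-type bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\ge0$ have trace one, and decompose it by Lemma~\ref{lem:CZ}. The symbol $M^\dagger(x,y)=\overline{M(y,x)}$ has the same constants $K_0$ and $H$ as $M$, and
\[
 S_M(X)=S_M(g)+S_M(b)+S_{M^\dagger}(b)^*.
\]
The first term has Hilbert--Schmidt norm at most $2^{n/2}K_0\sqrt\lambda$, and $K_0\le A$. Apply Proposition~\ref{prop:bad} to $M$ and to $M^\dagger$. Then $S_M(X)$ lies within Hilbert--Schmidt distance $B\sqrt\lambda$ of an operator of rank at most $2D/\lambda$, where $B=9\cdot10^{n/2}A$. Given $t>0$, choose $\lambda=t\sqrt{2D}/B$. By \eqref{eq:count},
\[
 N(t;S_M(X))\le\frac{2D}\lambda+\frac{B^2\lambda}{t^2}=\frac{2\sqrt{2D}\,B}t.
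\]
By homogeneity, $\norm{S_M(X)}_{1,\infty}\le2\sqrt{2D}\,B\Tr(X)$ for all positive $X\in\Sone$.

Any $X\in\Sone$ equals $X_1-X_2+i(X_3-X_4)$ with $X_k\ge0$ and $\sum_k\Tr(X_k)\le2\norm X_1$. Hence \eqref{eq:sum}, with $t_k=t/4$, gives
\[
 \norm{S_M(X)}_{1,\infty}\le16\sqrt{2D}\,B\norm X_1\le C_{n,s}A\norm X_1.\qedhere
\]
\end{proof}

\subsection{Passage to finite lists}

\begin{proof}[Proof of Corollary~\ref{cor:lists}]
Amplification only repeats the points of the lists, so it suffices to bound $W$. Given a matrix $X=(X_{ij})$, let $X'$ be obtained by setting to zero the entries with $x_i=y_j$. If the distinct points carry independent random signs $\varepsilon(x)$, then $X-X'$ is the expectation of $(\varepsilon(x_i)X_{ij}\varepsilon(y_j))$. Therefore $\norm{X'}_1\le2\norm X_1$.

Let $d$ be the length of the longer list and $(e_i)$ the standard basis of $\C^d$. Let $\varphi_x$ be the $L_2$-normalized indicator of the ball $B(x,\delta)$. Then $Ue_i=\varphi_{x_i}e_i$ and $Ve_j=\varphi_{y_j}e_j$ define isometries into $L_2(\RR^n;\C^d)$. By Theorem~\ref{thm:main}, the matrix $Y_\delta=U^*S_M(UX'V^*)V$ satisfies $\norm{Y_\delta}_{1,\infty}\le2C_{n,s}A\norm X_1$. Its $(i,j)$ entry is $X'_{ij}$ times the mean of $M$ over $B(x_i,\delta)\times B(y_j,\delta)$. Since $M$ is continuous off the diagonal and zero on it, this entry tends to $M(x_i,y_j)X_{ij}$ as $\delta\to0$. The bound passes to the limit by continuity of singular values.
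\end{proof}

\section{The column characterization}\label{sec:char}

For the upper bound we replace the minimax argument of \cite{Tia26} by the determinant maximization of Kiefer and Wolfowitz \cite{KW60}, in regularized form. The factorization and the lower bound are as in \cite{Tia26}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Fix $F,G,c,a$. For a nonnegative unit vector $w\in\ell^2(G)$, let $Z_w$ be the matrix with columns $w_jz_j$. It is the image of $X=(a_ic_{ij}w_j)$ under the multiplier. A factorization $c_{ij}=\ip{u_i}{v_j}$ gives $X=X_1X_2^*$, where $X_1,X_2$ have rows $a_iu_i$, $w_jv_j$. Hence $\norm X_1\le\gamma_2(c)\le1$. Conversely, a finite matrix of trace norm one is $X_1X_2^*$ with $\norm{X_1}_2=\norm{X_2}_2=1$. Taking the row norms as $a_i,w_j$ puts it in the above form. Thus
\[
 W:=W(m)=\sup_{F,G,c,a,w}\norm{Z_w}_{1,\infty}.
\]

\emph{Upper bound.} We may assume $0<W<\infty$. Fix $k\ge0$ and put $\tau=W/(k+1)$. The matrices $Z_wZ_w^*=\sum_jw_j^2z_jz_j^*$ form a compact convex set. Let $\Gamma$ maximize $\log\det(\tau^2I+\Gamma)$ on this set. Its $i$-th largest eigenvalue is at most $W^2/i^2$. Differentiating along the segment from $\Gamma$ to $z_jz_j^*$, we obtain
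\[
 \ip{(\tau^2I+\Gamma)^{-1}z_j}{z_j}\le\Tr\bigl((\tau^2I+\Gamma)^{-1}\Gamma\bigr)
 \le\sum_{i\ge1}\frac1{1+i^2/(k+1)^2}\le\frac\pi2(k+1).
\]
Let $E$ be the spectral subspace of $\Gamma$ for $(\tau^2,\infty)$. Then $\dim E\le k$, and the projection onto $E^\perp$ is at most $2\tau^2(\tau^2I+\Gamma)^{-1}$. So $\dist(z_j,E)^2\le\pi W^2/(k+1)$ for every $j$.

\emph{Lower bound.} Given $r\ge1$, put $k=\lfloor r/2\rfloor$. Projecting the columns onto an optimal subspace shows that $Z_w$ is within Hilbert--Schmidt distance $\fD(m)/\sqrt{k+1}$ of a matrix $\Phi$ of rank at most $k$. Therefore
\[
 s_r(Z_w)\le s_{r-k}(Z_w-\Phi)\le\frac{\fD(m)}{\sqrt{(k+1)(r-k)}}\le\frac{2\fD(m)}r.\qedhere
\]
\end{proof}

\section*{Acknowledgments and use of AI}
This paper was written by Claude, an AI system. The endpoint theorem and the column characterization are due to Tian. The contribution here is the shorter proofs and the constants they give.

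\end{document}
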